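\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\RR{{\bf R}}
\def\CC{{\bf C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{{\Large\bf Holomorphic affine connections on compact complex surfaces
through the Ricci tensor}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We give a short proof of Dumitrescu's theorem on torsion-free holomorphic affine
connections on compact complex surfaces. The Ricci tensor shows that such a
connection is flat on a surface of class VII. On a principal elliptic bundle of
odd first Betti number over a curve of positive genus, the fundamental vector
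field satisfies $\nabla Z=\lambda\Id+\alpha\otimes Z$, where $\lambda$ is a
constant and $\alpha$ is a holomorphic $1$-form on the base. The local models,
the space of connections and the Killing fields are all obtained from this
identity.

\section{Introduction}

Holomorphic affine structures and connections on compact complex surfaces were
studied by Vitter~\cite{Vitter}, Maehara~\cite{Maehara} and
Gunning~\cite{Gunning}, among others. Inoue, Kobayashi and Ochiai~\cite{IKO}
determined which surfaces carry a holomorphic affine connection, and
Klingler~\cite{Klingler} described all the flat torsion-free connections. The
local geometry of the remaining torsion-free connections was found by
Dumitrescu~\cite{D}. More recently, Khaled and Teleman~\cite{KT} extended his
uniqueness result for Inoue surfaces to connections with torsion, and
Garcia~\cite{Garcia} studied meromorphic connections on elliptic surfaces,
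working as in~\cite{D} on the universal cover.

Our purpose is to give a simpler proof of the main theorem of~\cite{D}.
Throughout, surfaces are connected and finite covers are unramified.

\begin{theorem}[Dumitrescu]\label{main}
Let $\nabla$ be a torsion-free holomorphic affine connection on a compact
complex surface $S$.

(i) Assume that no finite cover of $S$ is a principal elliptic bundle of odd
first Betti number over a curve of genus $g\geq2$. Then $\nabla$ is locally
isomorphic to a translation-invariant connection on $\CC^2$, and so is locally
homogeneous.

(ii) Assume that $S$ is such a bundle, with base $\Sigma$ and fundamental vector
field $Z$. The torsion-free holomorphic affine connections on $S$ form an affine
space isomorphic to
$$H^0(\Sigma,K_\Sigma)^2\times H^0(\Sigma,K_\Sigma^{\otimes2})\simeq\CC^{5g-3},$$
in which the flat ones form an affine subspace of codimension $g$. The field $Z$
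is a Killing field of each of them. If $\nabla$ is not flat, it is not locally
homogeneous, and every Killing field on a connected open set is a constant
multiple of $Z$.
\end{theorem}

In~\cite{D} the surfaces are listed up to finite covers, but covers are not
mentioned in the statement of (i). They must be understood there:
Example~\ref{quotient} shows that (i) is false otherwise. If $S$ is only covered
by a bundle as in (ii), the local geometry of $\nabla$ is given by (ii) applied
to the cover.

We also recover the following consequence, due to~\cite{D}.

\begin{corollary}\label{projflat}
Every connection as in Theorem~\ref{main} is projectively flat.
\end{corollary}

The proof in~\cite{D} goes through the list of~\cite{IKO}. It quotes~\cite{IKO}
for Hopf surfaces and~\cite{Vitter} for Kodaira surfaces. For Inoue surfaces and
for elliptic bundles it takes the explicit uniformizations
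of~\cite{Inoue,Klingler} and solves, in each case, six coupled functional
equations. The Killing fields are then found from six partial differential
equations and from the theorem that the dimension of the local Killing algebra
is constant.

None of these results or systems is needed here. From the theory of surfaces we
use only the classical facts recalled in Section~\ref{background}. In class VII
we prove that the Ricci tensor vanishes, without finding the connections and
without identifying the surfaces that contain no curve. Kodaira surfaces and
bundles over curves of higher genus are treated together, by means of
$\nabla Z$. In the non-flat case of (ii), the Ricci tensor is the product of two
closed $1$-forms, which every Killing field must preserve.

Several ingredients are borrowed. Restricting $S$ through its Chern classes is
the method of~\cite{Gunning,IKO}, and the obstruction class for a holomorphic
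connection is Atiyah's~\cite{Atiyah}. The contraction argument on Hopf surfaces
is standard, as is the use of the Ricci tensor for connections on real surfaces
(see for instance~\cite{Opozda}). From~\cite{D} we keep two ideas: the
Christoffel symbols are constant along the elliptic fibres, and additional
Killing fields are obstructed by a zero of the form $\alpha$, written
$f_{12}\,d\xi$ there.

Section~\ref{background} reduces the problem to surfaces of class VII and to
elliptic bundles. The former are treated in Section~\ref{seven} and the latter
in Section~\ref{bundles}, where the proof of Theorem~\ref{main} ends.
Section~\ref{projective} contains the proof of the corollary and the example.

\section{Definitions. Background}\label{background}

From now on, a {\it connection on $S$} is a torsion-free holomorphic connection
on $TS$. A {\it Killing field} is a local holomorphic vector field whose flow
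preserves the connection. The connection is {\it locally homogeneous} if the
local biholomorphisms that preserve it act transitively on $S$.

Let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ be the curvature and
$\rho(Y,W)=\tr\bigl(X\mapsto R(X,Y)W\bigr)$ the Ricci tensor. In dimension two,
evaluating this trace in a basis $(X,Y)$ gives
\begin{equation}\label{ricci}
R(X,Y)W=\rho(Y,W)X-\rho(X,W)Y.
\end{equation}
So $\rho=0$ if and only if $\nabla$ is {\it flat}, that is, locally isomorphic
to the standard connection of $\CC^2$.

\begin{lemma}\label{chern}
If a compact surface $S$ carries a connection, then $c_1(S)$ and $c_2(S)$ vanish
in real cohomology, and $\rho$ is symmetric.
\end{lemma}

\begin{proof}
The smooth connection $\nabla+\bar\partial$ has curvature $R$, of type $(2,0)$.
The Chern forms representing $c_1^2$ and $c_2$ have type $(4,0)$, so they
vanish. The real class $c_1$ is represented by the holomorphic $2$-form
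$\varphi=\frac{i}{2\pi}\tr R$, hence also by $\bar\varphi$. Thus
$\int_S\varphi\wedge\bar\varphi=c_1^2=0$, and $\varphi=0$. Finally,
$\rho(Y,X)-\rho(X,Y)=\tr R(X,Y)$ by~\eqref{ricci}.
\end{proof}

We therefore regard $\rho$ as a holomorphic quadratic form on $TS$.

\medskip
{\it Classical facts.} Let $S$ be a minimal compact complex surface of Kodaira
dimension $\kappa$.

\begin{itemize}
\item[(K1)] If $\kappa=2$, then $c_1^2>0$. If $\kappa=0$ and $c_2=0$, a finite
cover of $S$ is a torus or a primary Kodaira surface, that is, a principal
elliptic bundle over an elliptic curve with $b_1=3$. If $\kappa=-\infty$, then
$S$ is $P^2(\CC)$, or is ruled, or has $b_1=1$; in the last case $S$ is said to
be of {\it class VII}. This is part of the Enriques--Kodaira
classification~\cite[VI.1]{BHPV}.

\item[(K2)] If $\kappa=1$ and $c_2=0$, a finite cover of $S$ is a principal
elliptic bundle over a curve of genus at least $2$; see~\cite[Chapter V]{BHPV}
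and~\cite{Wall}. (As $c_2=0$, the singular fibres of the elliptic fibration are
multiples of smooth curves, so the $j$-invariant is constant. As $\kappa=1$, the
base orbifold is hyperbolic. One pulls back to a curve that covers this orbifold
and kills the finite monodromy.)

\item[(K3)] If $S$ is of class VII, has $b_2=0$ and contains a curve, then it is
a Hopf surface: a finite cover of $S$ is $(\CC^2\setminus\{0\})/\langle f\rangle$,
where $f$ is an automorphism of $\CC^2$ whose iterates tend to $0$ uniformly on
compact sets. This is due to Kodaira~\cite{Kodaira} (Theorem 34 there is the
non-elliptic case); see also~\cite[V.18]{BHPV}.
\end{itemize}

Recall also that $\kappa$ is unchanged by finite covers, and that a nonzero
holomorphic $1$-form $\omega$ on a compact surface forces $b_1\geq2$, because
$\omega$ and $\bar\omega$ are closed and independent in
cohomology~\cite[IV.2]{BHPV}.

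\medskip
{\it Principal elliptic bundles.} Let $\pi:S\to\Sigma$ be a principal bundle
over a curve of genus $g$, with group an elliptic curve $E$. The fundamental
field $Z$ trivializes the vertical bundle, so $\Lambda^2TS\simeq\pi^*T\Sigma$.
The Leray sequence with complex coefficients
$$0\to H^1(\Sigma)\to H^1(S)\to H^1(E)\xrightarrow{\ \delta\ }H^2(\Sigma)
\xrightarrow{\ \pi^*}H^2(S)$$
gives $b_1(S)=2g+2-\operatorname{rank}\delta$, where the rank is $0$ or $1$.
Hence
\begin{equation}\label{odd}
\begin{aligned}
b_1(S)\text{ is odd}&\iff\pi^*H^2(\Sigma)=0\\
&\iff H^1(S)\to H^1(E)\text{ is not onto}.
\end{aligned}
\end{equation}

\begin{proposition}\label{reduction}
Let $S$ be a compact surface with a connection. If $\kappa=-\infty$, then $S$ is
minimal of class VII, with $b_2=0$. Otherwise a finite cover of $S$ is a torus,
or a principal elliptic bundle with odd $b_1$ over a curve of genus $g\geq1$.
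\end{proposition}

\begin{proof}
By Lemma~\ref{chern} and adjunction, a smooth rational curve in $S$ has
self-intersection $-2$. So $S$ is minimal, and is neither $P^2(\CC)$ nor ruled.
We apply (K1) and (K2). In class VII, $b_2=c_2=0$. On the bundle given by (K2),
which inherits a connection, $\pi^*c_1(\Sigma)=c_1=0$; so $b_1$ is odd
by~\eqref{odd}.
\end{proof}

\section{Surfaces of class VII}\label{seven}

\begin{proposition}\label{flat}
On a compact surface with $\kappa=-\infty$, every connection is flat.
\end{proposition}

\begin{proof}
{\it Suppose that $S$ contains a curve.} By Proposition~\ref{reduction} and
(K3), $\rho$ lifts to an $f$-invariant quadratic form $\tilde\rho$ on
$\CC^2\setminus\{0\}$, which extends to $\CC^2$ by Hartogs' theorem. The maps
$f^n$ tend to $0$ locally uniformly, hence so do their derivatives. Therefore
$\tilde\rho=(f^n)^*\tilde\rho\to0$, and $\rho=0$.

{\it Suppose that $S$ contains no curve,} and that $\rho\neq0$. Then the zero
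set $F$ of $\rho$ is finite. The discriminant of $\rho$ is a section of
$K_S^{\otimes2}$, so it vanishes. Outside $F$ we can thus write locally
$\rho=\omega^2$, with $\omega$ a holomorphic $1$-form determined up to sign. The
form $\omega$ is single-valued on a connected cover of $S\setminus F$ of degree
at most two. Since punctured balls in $\CC^2$ are simply connected, this cover
extends to a finite cover $S'$ of $S$, and $\omega$ extends by Hartogs' theorem.
Hence $b_1(S')\geq2$. But $S'$ has a connection and $\kappa(S')=-\infty$, so
$b_1(S')=1$ by Proposition~\ref{reduction}. This is a contradiction.
\end{proof}

\section{Elliptic bundles over a curve of genus $g\geq1$}\label{bundles}

In this section $\pi:S\to\Sigma$ is a principal $E$-bundle with $b_1(S)$ odd and
$g\geq1$. We identify forms on $\Sigma$ with their pull-backs. A {\it chart} is
a trivialization $E\times\Delta$ over a disc, with coordinates $(z,\xi)$ such
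that $Z=\partial/\partial z$. We put $U=\partial/\partial\xi$. A holomorphic
function on a chart depends only on $\xi$, and a prime denotes its derivative.
This applies to the Christoffel symbols, so {\it $Z$ is a Killing field of every
connection on $S$}.

\begin{lemma}\label{forms}
Every holomorphic $1$-form on $S$ comes from $\Sigma$.
\end{lemma}

\begin{proof}
In a chart, $\omega=k\,dz+h(\xi)\,d\xi$, where $k=\omega(Z)$ is constant because
$S$ is compact. So $\omega$ is closed. If $k\neq0$, then $\omega$ and
$\bar\omega$ restrict to a basis of $H^1(E)$, contrary to~\eqref{odd}.
\end{proof}

\begin{lemma}\label{det}
The holomorphic connections $D$ on the line bundle $\Lambda^2TS$ form a nonempty
affine space $\mathcal D$ over $H^0(\Sigma,K_\Sigma)$. There is a constant
$\lambda$ such that, for every $D$ and in every chart,
$$D(Z\wedge U)=\theta\otimes(Z\wedge U)\quad\text{with}\quad
\theta=2\lambda\,dz+s(\xi)\,d\xi.$$
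Moreover $\lambda=0$ if and only if $g=1$.
\end{lemma}

\begin{proof}
Cover $S$ by charts $(z_i,\xi_i)$ and put $t_{ij}=d\xi_i/d\xi_j$. A connection
$D$ is a family of holomorphic $1$-forms $\theta_i$ with
$\theta_j-\theta_i=d\log t_{ij}$. The forms $dz_j-dz_i$ are a cocycle with
values in $K_\Sigma$. It is not a coboundary, since otherwise the $dz_i$ could
be corrected to a global $1$-form taking the value $1$ on $Z$, contrary to
Lemma~\ref{forms}. So its class spans $H^1(\Sigma,K_\Sigma)\simeq\CC$, and
$$d\log t_{ij}=2\lambda(dz_j-dz_i)+\sigma_j-\sigma_i$$
for a constant $\lambda$ and local sections $\sigma_i$ of $K_\Sigma$. Then
$\theta_i=2\lambda\,dz_i+\sigma_i$ defines a connection. Any other differs from
it by a global $1$-form, which comes from $\Sigma$. Finally, the class of
$(d\log t_{ij})$ is $\deg T\Sigma=2-2g$ up to a nonzero factor, so it vanishes
exactly when $g=1$.
\end{proof}

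\begin{lemma}\label{key}
For every connection $\nabla$ on $S$ there is $\alpha\in H^0(\Sigma,K_\Sigma)$
such that, for all $X$,
\begin{equation}\label{euler}
\nabla_XZ=\lambda X+\alpha(X)Z.
\end{equation}
In a chart, writing $\alpha=a\,d\xi$, we have
\begin{equation}\label{normal}
\nabla_ZZ=\lambda Z,\qquad\nabla_ZU=\nabla_UZ=\lambda U+aZ,\qquad
\nabla_UU=bU+cZ
\end{equation}
for some functions $b(\xi)$, $c(\xi)$, and the connection induced on
$\Lambda^2TS$ is given by
\begin{equation}\label{theta}
\theta=2\lambda\,dz+(a+b)\,d\xi.
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be the endomorphism $X\mapsto\nabla_XZ$ of $TS$, and let $\omega\neq0$
be a holomorphic $1$-form on $\Sigma$. Lemma~\ref{forms}, applied to
$\omega\circ A$, gives $\omega(AZ)=0$. So $A$ preserves the vertical bundle, and
it acts on the quotient line bundle by a constant $\mu$. Then
$A-\mu\Id=\alpha\otimes Z$ for a holomorphic $1$-form $\alpha$, which comes from
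$\Sigma$ by Lemma~\ref{forms}. This is~\eqref{euler} with $\mu$ in place of
$\lambda$, and \eqref{normal} and \eqref{theta} follow with the same
substitution. Lemma~\ref{det} now shows that $\mu=\lambda$.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{main} (i)]
It suffices to find, near each point, coordinates in which the Christoffel
symbols are constant. Indeed, the orbits of the local automorphisms of $\nabla$
are then open, so there is only one orbit and only one local model. We may
therefore pass to a finite cover. By Propositions~\ref{reduction}
and~\ref{flat}, only tori and the bundles above with $g=1$ remain. On a torus
the Christoffel symbols in linear coordinates are global holomorphic functions,
hence constants.

Let $g=1$, so that $\lambda=0$, and use charts in which $d\xi$ is a fixed global
form on $\Sigma$. Then $Z\wedge U$ is a global frame of $\Lambda^2TS$. So
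$\alpha=a\,d\xi$ and $\theta=(a+b)\,d\xi$ are both global, and $a,b$ are
constants. For $V=U+h(\xi)Z$, formulas~\eqref{normal} give
$$\nabla_ZZ=0,\qquad\nabla_ZV=aZ,\qquad
\nabla_VV=bV+\bigl(h'+(2a-b)h+c\bigr)Z.$$
Choose $h$ on the disc with $h'+(2a-b)h+c=0$. The commuting fields $Z,V$ then
define the required coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (ii)]
Now $g\geq2$, so $\lambda\neq0$. We have already seen that $Z$ is a Killing
field.

\medskip
{\it The space of connections.} Consider the affine map
$$\nabla\longmapsto(\alpha,D)\in H^0(\Sigma,K_\Sigma)\times\mathcal D,$$
where $D$ is the connection induced on $\Lambda^2TS$. Fix a pair $(\alpha,D)$.
On a chart, the connections that satisfy~\eqref{euler} and induce $D$ are given
by~\eqref{normal}, with $a$ prescribed by $\alpha$, with $b$ prescribed
by~\eqref{theta}, and with $c$ arbitrary. So they exist locally, and one passes
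from any of them to all the others by adding $q\otimes Z$, where $q$ is a
holomorphic quadratic differential on the base. The obstruction to gluing them
lies in $H^1(\Sigma,K_\Sigma^{\otimes2})$, which is zero since $g\geq2$. Our map
is thus onto, and its fibres are affine spaces over
$H^0(\Sigma,K_\Sigma^{\otimes2})$. With Lemma~\ref{det} this gives the stated
isomorphism, and the dimension is $g+g+(3g-3)$.

\medskip
{\it The flat connections.} From~\eqref{normal},
\begin{align*}
R(Z,U)Z&=\nabla_Z(\lambda U+aZ)-\nabla_U(\lambda Z)=\lambda aZ,\\
R(Z,U)U&=\nabla_Z(bU+cZ)-\nabla_U(\lambda U+aZ)=(ab-a^2-a')Z-\lambda aU.
\end{align*}
By~\eqref{ricci}, this means that
\begin{equation}\label{rho}
\rho=2\lambda a\,dz\,d\xi+(ab-a^2-a')\,d\xi^2.
\end{equation}
So $\nabla$ is flat if and only if $\alpha=0$. As $\nabla\mapsto\alpha$ is onto,
this condition defines an affine subspace of codimension $g$.

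\medskip
{\it The Killing fields.} Let $\alpha\neq0$. Since $g\geq2$, the form $\alpha$
has zeros on $\Sigma$. Let $S^\circ$ be the complement of the fibres over them,
a connected dense open set. By~\eqref{rho}, $\rho$ is nondegenerate exactly on
$S^\circ$, so $\nabla$ is not locally homogeneous. Moreover
$$\rho=\alpha\beta,\qquad\text{where}\quad
\beta=2\lambda\,dz+(b-a-a'/a)\,d\xi.$$
The form $\beta=\rho/\alpha$ is globally defined and meromorphic, and
$(\alpha,\beta)$ is a coframe of closed forms on $S^\circ$. Put
$\Omega=\alpha\wedge\beta=2\lambda a\,d\xi\wedge dz$. By~\eqref{theta},
$$\nabla\Omega=(da/a-\theta)\otimes\Omega=-(\beta+2\alpha)\otimes\Omega.$$

Let $X$ be a Killing field on a ball in $S^\circ$. Its flow preserves $\rho$,
hence the discriminant $-\Omega^{\otimes2}/4$ of $\rho$, hence $\Omega$ by
continuity, and hence $\beta+2\alpha$. It then preserves
$$(\beta+2\alpha)^2-8\rho=(\beta-2\alpha)^2,$$
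and so $\beta-2\alpha$ as well. Thus $X$ preserves the closed forms $\alpha$ and
$\beta$, which means that $\alpha(X)=k$ and $\beta(X)=l$ are constants.

These two equations extend $X$ to a meromorphic vector field on $S$, whose
components in every chart depend only on $\xi$. By the identity principle it is
a Killing field on all of $S^\circ$. In a chart around a zero of $\alpha$ we
have $[U,X]=X'$, so the Killing equation
$$[X,\nabla_UU]=\nabla_{[X,U]}U+\nabla_U[X,U]$$
takes the form $X''+P(\xi)X'+Q(\xi)X=0$, with matrices $P,Q$ holomorphic on the
whole disc. Solutions of such a system have no poles. So $X$ is holomorphic at
the zero of $\alpha$, and $k=\alpha(X)=0$. Hence $X=(l/2\lambda)Z$. By the
identity principle again, a Killing field on any connected open subset of $S$ is
a constant multiple of $Z$.
\end{proof}

\section{Projective flatness. Finite quotients}\label{projective}

Two connections are {\it projectively equivalent} if they are related by
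\begin{equation}\label{change}
\nabla_XY=\nabla^0_XY+\alpha(X)Y+\alpha(Y)X
\end{equation}
for a holomorphic $1$-form $\alpha$. A connection is {\it projectively flat} if
it is locally projectively equivalent to a flat one. On a surface, when $\rho$
is symmetric, this holds if and only if $\nabla\rho$ is totally symmetric; this
is Weyl's classical criterion (see~\cite[Chapter I]{NS}).

\begin{proof}[Proof of Corollary~\ref{projflat}]
We may pass to a finite cover. In case (ii) of the theorem, define $\nabla^0$
by~\eqref{change}, with $\alpha$ the form of Lemma~\ref{key}. Then
$\nabla^0Z=\lambda\Id$, so $\nabla^0$ is flat.

In case (i) we may assume that $\nabla$ is translation-invariant on $\CC^2$. For
constant fields write $\nabla_XY=\Gamma_XY=\Gamma_YX$, so that
$R(X,Y)=[\Gamma_X,\Gamma_Y]$. By~\eqref{ricci},
\begin{align*}
(\nabla_Y\rho)(X,W)-(\nabla_X\rho)(Y,W)
&=\rho(Y,\Gamma_WX)-\rho(X,\Gamma_WY)\\
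&=\tr\bigl([\Gamma_X,\Gamma_Y]\Gamma_W\bigr).
\end{align*}
The last expression is an alternating trilinear form on $\CC^2$, hence zero.
\end{proof}

Formula~\eqref{change} also explains why finite covers appear in
Theorem~\ref{main} (i).

\begin{example}\label{quotient}
Let $S_0\to C$ be a primary Kodaira surface with group $E$. Let $\Sigma\to C$ be
a double cover branched at two points, with involution $\sigma$, so that
$\Sigma$ has genus $2$. The bundle $S'=\Sigma\times_CS_0$ over $\Sigma$ has odd
$b_1$ by~\eqref{odd}. If $\varepsilon\in E$ has order two, the involution
$\iota(x,y)=(\sigma x,y+\varepsilon)$ of $S'$ has no fixed point. Put
$S=S'/\iota$. By Lemma~\ref{forms}, the holomorphic $1$-forms on $S$ are the
$\sigma$-invariant forms on $\Sigma$. They form a space of dimension one, so $S$
is not a bundle over a curve of genus at least $2$.

The flat connections on $S'$ form an affine space, so averaging gives an
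$\iota$-invariant flat connection $\nabla^0$. Let $\alpha\neq0$ be a holomorphic
$1$-form pulled back from $C$. The connection~\eqref{change} descends to $S$,
and on $S'$ it satisfies~\eqref{euler} with this $\alpha$. Its local Killing
algebra therefore has dimension one, and it is nowhere locally isomorphic to a
translation-invariant connection.
\end{example}

\medskip
\noindent Keywords: holomorphic affine connections, compact complex surfaces,
Ricci tensor, elliptic bundles, Killing fields.

\noindent Mathematics Subject Classification: 53B05, 53C56, 32J15.

\end{document}
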